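\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}[1]{\operatorname{Sym}\left( #1\right)}

\allowdisplaybreaks

\begin{document}

\title{Counting partitions of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a closed formula, valid for all $n$, $k$ and $g$, for the number
of genus $g$ partitions of an $n$-element set into $k$ blocks. The proof
encodes partitions by transitive star factorizations. From the formula we
derive a linear recurrence and an explicit expression for the generating
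function of each genus, which Cori and Hetyei had shown to be algebraic.
This proves the conjecture of Coquereaux and Zuber on the form of these
generating functions. We also show that a birational change of variables
turns them into the generating functions of permutations of the same
genus, and that the genus polynomial of the partitions with given $n$ and
$k$ has only real zeros.
\end{abstract}

\maketitle

\section*{Introduction}

A set partition becomes a permutation when each block is read as an
increasing cycle, and in this way it inherits a genus from the theory of
hypermaps. Genus $0$ gives the noncrossing partitions of
Kreweras~\cite{Kreweras}. Matchings and permutations of any given genus
were counted long ago~\cite{Adrianov,Goupil-Schaeffer,Harer-Zagier}.
Partitions have proved harder, because the requirement that the cycles
increase is not invariant under conjugation.

Let $p_g(n,k)$ be the number of genus $g$ partitions of $\{1,\ldots,n\}$
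into $k$ blocks. Cori and Hetyei~\cite{CH2} proved that
$P_g(x,y)=\sum_{n,k}p_g(n,k)x^ny^k$ is a rational function of $x$, $y$ and
$$
\Delta(x,y)=\sqrt{(1-x-xy)^2-4x^2y}.
$$
They found this function for $g=1$ in~\cite{CH1}, settling a conjecture of
Yip~\cite{Yip}, and for $g=2$ in~\cite{CH2}, using a computer-generated list
of primitive partitions. Zuber~\cite{Zuber} refined both cases by block
sizes, and Hock~\cite{Hock} put these refinements in a compact form. To our
knowledge no case $g\geq 3$ has been settled; see~\cite{Kirillov-Kostov}
for a recent account. On the basis of data for $n\leq 15$, Coquereaux and
Zuber~\cite{CZ} conjectured a formula for $g=3$. They also conjectured that,
for all $g\geq 1$, the series $\Delta^{6g-1}P_g(x,y)/(x^{2g+2}y^2)$ is a
polynomial involving only monomials $x^iy^j$ with $j\leq i\leq 4g-4$, whose
degree drops to $3g-3$ at $y=1$.

Here we determine all the numbers $p_g(n,k)$. Our main result,
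Theorem~\ref{thm:main}, is the formula
$$
p_g(n,k)=\sum_{m=k}^{n} S(n,m)\cdot\frac{1}{m}\binom{m}{k}\binom{m}{k-1}
\cdot s(m-k+1,\,n-k+1-2g),
$$
where $s$ and $S$ are the Stirling numbers of the first and second kind.
It leads to a closed expression for $P_g(x,y)$ and to proofs of the
conjectures just stated. It also leads to the reciprocity law
$$
P_g(x,y)=H_g(1/y,1/x)\qquad (g\geq 1),
$$
where $H_g$ counts all permutations of genus $g$ by size and number of
cycles.

We do not use primitive partitions. Instead we read a partition from left to
right and record each change of block by a transposition. This produces a
transitive factorization into star transpositions, and such factorizations
were counted by Goulden and Jackson~\cite{GJ}. The encoding is a variant of
the correspondence between partitions and products of star transpositions
that Biane~\cite{Biane} and \'Sniady~\cite{Sniady} used to expand the moments
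of Jucys--Murphy elements.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the
notation and quotes two known theorems. The encoding is described in
Section~\ref{sec:star}. In Section~\ref{sec:count} we prove the main formula
and show that the polynomial $\sum_g p_g(n,k)t^g$ has only real zeros.
Section~\ref{sec:rec} contains an analogue of the Harer--Zagier recurrence.

In Section~\ref{sec:gf} we obtain $P_g(x,y)$ by applying an explicit
differential operator to the generating function of noncrossing partitions.
This proves the conjectured form of $P_g(x,y)$ and shows that the exponent
$6g-1$ cannot be lowered. The reciprocity law is the subject of
Section~\ref{sec:recip}. In Section~\ref{sec:bell} we set $y=1$ and find the
degree of the numerator and the asymptotic number of genus $g$ partitions.
Section~\ref{sec:special} treats some special cases, including genus $3$.

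Two questions remain. Our encoding does not keep track of the sizes of the
blocks, so we do not extend Zuber's refined count beyond genus $2$. It would
also be interesting to explain the reciprocity law combinatorially.

\section{Preliminaries}
\label{sec:prelim}

Permutations are composed from right to left. We write $z(\alpha)$ for the
number of cycles of $\alpha$, and $\zeta_n$ for the cycle $(1,2,\ldots,n)$.
The {\em genus} $g$ of $\alpha\in\Sym{n}$ is the nonnegative integer
defined by
$$
n+1-2g=z(\alpha)+z(\alpha^{-1}\zeta_n).
$$
The cycles of $\alpha^{-1}\zeta_n$ will be called the {\em faces} of
$\alpha$. We identify a partition with the permutation whose cycles are its
blocks, listed in increasing order. We set $p_0(0,0)=1$, and all other
values $p_g(n,k)$ outside the range $1\leq k\leq n$, $g\geq 0$ are zero. The
partitions with $n$ elements and $k$ blocks are counted according to their
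faces by the polynomial
$$
F_{n,k}(u)=\sum_{g\geq 0}p_g(n,k)\,u^{n+1-k-2g}.
$$

We write $(u)_r=u(u-1)\cdots(u-r+1)$ for the falling factorial. The Stirling
numbers are defined by $(u)_r=\sum_j s(r,j)u^j$ and
$(e^t-1)^m/m!=\sum_n S(n,m)t^n/n!$. The numbers $N(m,k)=p_0(m,k)$ are the
Narayana numbers, so that
$$
N(m,k)=\frac1m\binom{m}{k}\binom{m}{k-1}
=\frac{m!\,(m-1)!}{k!\,(k-1)!\,(m-k)!\,(m-k+1)!}\qquad(1\leq k\leq m)
$$
and $P_0(x,y)=(1+x-xy-\Delta(x,y))/(2x)$.

It is convenient to use the homogeneous form of $P_g$, namely
\begin{equation}
\label{eq:W}
W_g(u,v,y)=\sum_{n,k}p_g(n,k)\,u^{n+1-k-2g}\,y^k\,v^{-n-1}
\in{\mathbb Z}[u,y][[1/v]].
\end{equation}
This series has degree $-2g$, and $P_g(x,y)=x^{-1}W_g(1,1/x,y)$. In
genus $0$ we have
\begin{equation}
\label{eq:W0}
W_0=\frac{u+v-y-\sqrt{\Lambda}}{2v},\qquad
\Lambda=u^2+v^2+y^2-2uv-2uy-2vy,
\end{equation}
where $\sqrt\Lambda=v\cdot\Delta(u/v,y/u)$. Throughout the paper we use the
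three commuting derivations
$$
A=\frac{\partial}{\partial u},\qquad B=\frac{\partial}{\partial v},\qquad
\theta=y\frac{\partial}{\partial y}
$$
and the series
$$
\varsigma(t)=e^{t/2}-e^{-t/2},\qquad \xi(t)=\frac{\varsigma(t)}{t},\qquad
L(t)=\log\xi(t)=\frac{t^2}{24}-\frac{t^4}{2880}+\cdots.
$$
Both $\xi$ and $L$ are even.

For $\sigma\in\Sym{k}$, let $\st_r(\sigma)$ be the number of ways to write
$\sigma$ as a product of $r$ factors taken from $(1,k),\ldots,(k-1,k)$,
using each of these transpositions at least once. Such products are called
{\em transitive star factorizations}. The next statement
is~\cite[Theorem~1.1]{GJ}, written as a generating function. Another proof
is given in~\cite{Feray}.

\begin{theorem}[Goulden and Jackson]
\label{thm:GJ}
If the cycles of $\sigma\in\Sym{k}$ have lengths
$\lambda_1,\ldots,\lambda_\ell$, then
$$
\sum_{r\geq 0}\st_r(\sigma)\frac{t^r}{r!}
=\frac{\varsigma(t)^{k-2}}{k!}\prod_{i=1}^{\ell}\varsigma(\lambda_it).
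$$
\end{theorem}

For $n\geq 1$, let $h_g(n,k)$ be the number of genus $g$ permutations in
$\Sym{n}$ with $k$ cycles, and put
$$
H_g(x,y)=\sum_{n,k}h_g(n,k)x^ny^k,\qquad
M_{g,n}(u,v)=\sum_k h_g(n,k)u^{n+1-k-2g}v^k.
$$
Thus $M_{0,1}=uv$, and $M_{g,1}=0$ for $g\neq 0$. In
Section~\ref{sec:recip} we will need the following result of
Adrianov~\cite{Adrianov}; see also~\cite[Theorem~8.2]{HT}.

\begin{theorem}[Adrianov]
\label{thm:Adrianov}
For $n\geq 2$ and $g\geq 0$ we have
\begin{align*}
(n+1)M_{g,n}={}&(2n-1)(u+v)M_{g,n-1}-(n-2)(u-v)^2M_{g,n-2}\\
&+(n-2)(n-1)^2M_{g-1,n-2}.
\end{align*}
\end{theorem}

\section{Partitions and star factorizations}
\label{sec:star}

Let $\alpha$ be a partition of $\{1,\ldots,n\}$ into $k\geq 1$ blocks. Label
the blocks with $1,\ldots,k$ so that the block containing $1$ gets the label
$k$. This can be done in $(k-1)!$ ways. Let $a_i$ be the label of the block
containing $i$. Labeled partitions are thus the same as words
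$a_1\cdots a_n$ over $\{1,\ldots,k\}$ that begin with $k$ and contain every
letter.

We agree that $(c,c)$ denotes the identity. Given any word $a_1\cdots a_n$
with $a_1=k$, let $\sigma_1\in\Sym{k}$ be the identity and define
$$
b_i=\sigma_{i-1}^{-1}(a_i),\qquad \sigma_i=\sigma_{i-1}\cdot(b_i,k)
\qquad (2\leq i\leq n).
$$
Then $\sigma_i(k)=a_i$ for all $i$. Conjugating $(b_i,k)$ by $\sigma_{i-1}$
gives
\begin{equation}
\label{eq:left}
\sigma_i=(a_{i-1},a_i)\cdot\sigma_{i-1}.
\end{equation}
We call $b_2\cdots b_n$ the {\em code} of the word, and
$\sigma_n=(b_2,k)\cdots(b_n,k)$ the {\em product} of the code.

\begin{lemma}
\label{lem:code}
Taking the code is a bijection from the labeled partitions to the words
$b_2\cdots b_n$ over $\{1,\ldots,k\}$ that contain each of the letters
$1,\ldots,k-1$. Each of these letters makes its first appearance at the same
position in both words. We have $b_i=k$ if and only if $a_i=a_{i-1}$.
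\end{lemma}
\begin{proof}
The code determines the permutations $\sigma_i$, hence also the letters
$a_i=\sigma_i(k)$. So $a_2\cdots a_n\mapsto b_2\cdots b_n$ is a bijection of
$\{1,\ldots,k\}^{n-1}$ onto itself. If $c$ is not among
$a_1,\ldots,a_{i-1}$, then $\sigma_{i-1}$ fixes $c$ by \eqref{eq:left}, and
therefore $a_i=c$ holds exactly when $b_i=c$. This proves the first two
statements. The last one follows from $\sigma_{i-1}(k)=a_{i-1}$.
\end{proof}

The faces of the partition can be read from its code.

\begin{proposition}
\label{prop:faces}
If a labeled partition $\alpha$ has the code $b_2\cdots b_n$ with product
$\sigma$, then
$$
z(\alpha^{-1}\zeta_n)=z(\sigma)+|\{i: b_i=k\}|.
$$
\end{proposition}
\begin{proof}
Write $\varphi=\alpha^{-1}\zeta_n$, and let $m_c$ be the largest element of
the block labeled $c$. We call $m_1,\ldots,m_k$ the {\em maxima}. Put
$\beta(i)=b_{i+1}$ for $i<n$, and $\beta(n)=k$. Observe that
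\begin{equation}
\label{eq:gap}
\text{if $j<i$ and $a_j\notin\{a_{j+1},\ldots,a_i\}$, then
$\sigma_i^{-1}(a_j)=\beta(j)$.}
\end{equation}
Indeed, by \eqref{eq:left} we have
$\sigma_i^{-1}=\sigma_j^{-1}(a_j,a_{j+1})(a_{j+1},a_{j+2})\cdots(a_{i-1},a_i)$,
and this sends $a_j$ to $\sigma_j^{-1}(a_{j+1})=b_{j+1}$. It follows that
\begin{equation}
\label{eq:max}
\beta(m_c)=\sigma^{-1}(c)\qquad(1\leq c\leq k).
\end{equation}
For $m_c<n$ this is \eqref{eq:gap} with $i=n$. For $m_c=n$ it holds because
$\sigma(k)=a_n$.

There are two kinds of steps $i\mapsto\varphi(i)$.

{\bf\noindent Case 1:} $j=\varphi(i)$ is not a maximum. Then $\zeta_n(i)$ is
not the least element of its block. So $i<n$, and $j\leq i$ is the element
just before $i+1$ in that block. If $j<i$, then \eqref{eq:gap} gives
$\beta(j)=\sigma_i^{-1}(a_{i+1})=\beta(i)$. Thus in this case we always have
$\varphi(i)\leq i$ and $\beta(\varphi(i))=\beta(i)$.

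{\bf\noindent Case 2:} $\varphi(i)=m_c$. Then $\zeta_n(i)$ is the least
element of the block labeled $c$. If $c=k$ then $i=n$. If $c<k$ then $i<n$,
and $b_{i+1}=c$ by Lemma~\ref{lem:code}. Either way $\beta(i)=c$.

Now start at $m_c$ and iterate $\varphi$. By \eqref{eq:max} and Case 1, the
value of $\beta$ remains $\sigma^{-1}(c)$ until we step on a maximum again.
By Case 2 this maximum is $m_{\sigma^{-1}(c)}$. Hence exactly $z(\sigma)$
faces contain a maximum.

Along a face without a maximum we have $\varphi(i)\leq i$ at every step.
Such a face is therefore a fixed point $i<n$, and $a_i=a_{i+1}$. Conversely,
each $i<n$ with $a_i=a_{i+1}$ is a fixed point of $\varphi$ and is not a
maximum. By Lemma~\ref{lem:code} these faces correspond to the letters $k$
in the code.
\end{proof}

\begin{example}
The partition $\alpha=(1,4,5)(2,6)(3,7)$, labeled as $3123312$, has the code
$121321$ with product $\sigma=(1)(2,3)$. The letter $3$ occurs once in the
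code, and $\alpha^{-1}\zeta_7=(1,6,3)(2,7,5)(4)$ has $2+1$ cycles.
\end{example}

A code is a transitive star factorization shuffled with some copies of the
letter $k$, and each of these copies contributes one face. In terms of
exponential generating functions this reads as follows.

\begin{corollary}
\label{cor:egf}
For $k\geq 1$ we have
$$
\sum_{n\geq 1}F_{n,k}(u)\frac{t^{n-1}}{(n-1)!}
=\frac{e^{ut}}{(k-1)!}\sum_{\sigma\in\Sym{k}}u^{z(\sigma)}
\sum_{r\geq 0}\st_r(\sigma)\frac{t^r}{r!}.
$$
\end{corollary}

\section{Counting partitions by genus}
\label{sec:count}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
For all $n,k\geq 0$ we have
\begin{equation}
\label{eq:F}
F_{n,k}(u)=\sum_{m=k}^n S(n,m)\,N(m,k)\,(u)_{m-k+1}.
\end{equation}
Equivalently, the number of genus $g$ partitions of $n$ elements into $k$
blocks is
$$
p_g(n,k)=\sum_{m=k}^n S(n,m)\,N(m,k)\,s(m-k+1,\,n-k+1-2g).
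$$
\end{theorem}
\begin{proof}
The case $k=0$ holds by our conventions, so let $k\geq 1$. Write
$\lambda_i$ for the cycle lengths of $\sigma$. The exponential formula gives
\begin{align*}
\frac{1}{k!}\sum_{\sigma\in\Sym{k}}u^{z(\sigma)}\prod_i\varsigma(\lambda_it)
&=[w^k]\exp\Big(u\sum_{j\geq 1}\varsigma(jt)\frac{w^j}{j}\Big)
=[w^k]\left(\frac{1-we^{-t/2}}{1-we^{t/2}}\right)^{u}\\
&=e^{kt/2}\,[w^k]\left(\frac{1-we^{-t}}{1-w}\right)^{u}.
\end{align*}
We also have $\varsigma(t)^{k-2}e^{kt/2}=e^t(e^t-1)^{k-2}$. Thus
Corollary~\ref{cor:egf} and Theorem~\ref{thm:GJ} yield
\begin{align*}
\sum_{n\geq 1}F_{n,k}(u)\frac{t^{n-1}}{(n-1)!}
&=\frac{e^t(e^t-1)^{k-2}}{(k-1)!}\,[w^k]\left(1+\frac{e^t-1}{1-w}\right)^{u}\\
&=\frac{e^t}{(k-1)!}\sum_{r\geq 1}\binom{u}{r}\binom{k+r-1}{k}(e^t-1)^{k+r-2}.
\end{align*}
Integrating from $0$ to $t$, we obtain
\begin{equation}
\label{eq:G}
\sum_{n\geq 0}F_{n,k}(u)\frac{t^n}{n!}
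=\frac{1}{k!\,(k-1)!}\sum_{r\geq 1}\binom{u}{r}\frac{(k+r-2)!}{(r-1)!}
(e^t-1)^{k+r-1}.
\end{equation}
With $m=k+r-1$, the right hand side is
$\sum_m N(m,k)(u)_{m-k+1}(e^t-1)^m/m!$. This proves \eqref{eq:F}.
\end{proof}

For example, $p_2(6,2)=31-270+780-900+360=1$.

The same polynomials may be written using the central difference operator
$\delta f(u)=f(u+\frac12)-f(u-\frac12)$ and the centered products
$\langle u\rangle_m=(u+\frac{m-1}{2})_m$.

\begin{proposition}
\label{prop:delta}
For $k\geq 2$ and $n\geq 0$ we have
$$
F_{n,k}(u)=\frac{1}{k!\,(k-1)!}\,
\delta^{k-2}\Big(\langle u\rangle_{k-1}\cdot\delta^k u^n\Big).
$$
\end{proposition}
\begin{proof}
Put $q=e^t$. Then $\delta q^u=\varsigma(t)q^u$ and
$\langle u\rangle_{k-1}q^u=q^{k/2}\partial_q^{k-1}q^{u+k/2-1}$. Since
$\delta$ acts on $u$ only, it commutes with $\partial_q$, and we get
$$
\delta^{k-2}\Big(\langle u\rangle_{k-1}\cdot\delta^k e^{ut}\Big)
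=(q-1)^k\,\partial_q^{k-1}\Big((q-1)^{k-2}q^u\Big).
$$
Substituting $q^u=\sum_r\binom{u}{r}(q-1)^r$ turns this into the sum on the
right hand side of \eqref{eq:G}.
\end{proof}

This form lets us locate the zeros. The argument is of the kind used by
Stanley~\cite{Stanley} for the number of cycles in a product of
permutations.

\begin{theorem}
\label{thm:real}
For $1\leq k\leq n$, all zeros of $\sum_g p_g(n,k)t^g$ are real and
negative. In particular, the sequence $(p_g(n,k))_{g\geq 0}$ is log-concave
and unimodal.
\end{theorem}
\begin{proof}
The case $k=1$ is trivial, so let $k\geq 2$. Call a polynomial {\em good} if
it has no zeros off the imaginary axis. For $m\geq 1$ define
$$
T_mf(u)=\left(u+\tfrac m2\right)f\left(u+\tfrac12\right)
-\left(u-\tfrac m2\right)f\left(u-\tfrac12\right).
$$
If $\operatorname{Re}u>0$, then $|u+c-\omega|>|u-c-\omega|$ for every $c>0$
and every purely imaginary $\omega$. If $\operatorname{Re}u<0$, the
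inequality is reversed. So when $f$ is good, the two terms of $T_mf(u)$ have
different absolute values off the imaginary axis, and $T_mf$ is good. For
the same reason $\delta f$ is good whenever $f$ is good and not constant.

We have $\delta(\langle u\rangle_m f)=\langle u\rangle_{m-1}T_mf$, so
Proposition~\ref{prop:delta} may be rewritten as
$$
k!\,(k-1)!\,F_{n,k}(u)=u\cdot T_2T_3\cdots T_{k-1}\,\delta^ku^n .
$$
Therefore $F_{n,k}$ is good. Since
$F_{n,k}(u)=u^{n+1-k}\sum_gp_g(n,k)u^{-2g}$ and $p_0(n,k)\neq 0$, the first
statement follows. The second follows from Newton's inequalities.
\end{proof}

\section{A linear recurrence}
\label{sec:rec}

Consider the operator
$$
\cK f=\Lambda\cdot\theta f-\tfrac12(\theta\Lambda)\cdot f
=\Lambda^{3/2}\,\theta\big(\Lambda^{-1/2}f\big).
$$
Since $\Lambda=(v-u)^2-2(u+v)y+y^2$, for any series $f=\sum_jf_jy^j$ we have
\begin{equation}
\label{eq:K}
[y^k]\,\cK f=k(v-u)^2f_k-(2k-3)(u+v)f_{k-1}+(k-3)f_{k-2}.
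\end{equation}

\begin{theorem}
\label{thm:rec}
For $n,k\geq 2$ and $g\geq 0$ we have
\begin{align*}
k\big(p_g(n,k)&-2p_g(n-1,k)+p_g(n-2,k)\big)\\
={}&(2k-3)\big(p_g(n-1,k-1)+p_g(n-2,k-1)\big)\\
&-(k-3)\,p_g(n-2,k-2)+k(k-1)^2\,p_{g-1}(n-2,k).
\end{align*}
\end{theorem}
\begin{proof}
From \eqref{eq:W0} and $\Lambda=(u+v-y)^2-4uv$ we get $\cK W_0=2uy$. By
\eqref{eq:K}, the vanishing of $[y^k]\cK W_0$ for $k\geq 2$ is the case
$g=0$ of the theorem.

The general statement is obtained by taking the coefficient of
$u^{n+1-k-2g}$ in
\begin{align*}
k\big(F_{n,k}&-2uF_{n-1,k}+(u^2-(k-1)^2)F_{n-2,k}\big)\\
&=(2k-3)(F_{n-1,k-1}+uF_{n-2,k-1})-(k-3)F_{n-2,k-2}.
\end{align*}
To prove this identity, put $c(m,k)=N(m,k)(u)_{m-k+1}$ for $m\geq k$, and
$c(m,k)=0$ for $m<k$. By Theorem~\ref{thm:main} we have
$F_{n,k}=\sum_mS(n,m)c(m,k)$. By the recurrence of the Stirling numbers,
increasing $n$ by one has the same effect as replacing $c(m,k)$ with
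$m\,c(m,k)+c(m+1,k)$. So it is enough to show, for all $m\geq 0$, that
\begin{align*}
k\Big(\big((m-u)^2&-(k-1)^2\big)c(m,k)+(2m+1-2u)c(m+1,k)+c(m+2,k)\Big)\\
&=(2k-3)\big((m+u)c(m,k-1)+c(m+1,k-1)\big)-(k-3)c(m,k-2).
\end{align*}
For $m<k-2$ all terms vanish. Otherwise we divide by $(u)_{m-k+2}$ and put
$w=u-m+k-2$. Since $(m-u)^2-(k-1)^2=(w+1)(w-2k+3)$, the identity becomes
\begin{align*}
k\big((w-2k+3)&N(m,k)+(2k-3-2w)N(m+1,k)+wN(m+2,k)\big)\\
={}&(2k-3)\big((w+2m-k+2)N(m,k-1)+wN(m+1,k-1)\big)\\
&-(k-3)\,w\,N(m,k-2).
\end{align*}
The coefficients of $w$ agree by the case $g=0$. The constant terms agree if
$$
k\big(N(m+1,k)-N(m,k)\big)=(2m-k+2)N(m,k-1).
$$
For $m=k-2$ both sides are zero. For $m\geq k-1$ the equality follows from
$$
\frac{N(m+1,k)}{N(m,k-1)}=\frac{m(m+1)}{k(k-1)},\qquad
\frac{N(m,k)}{N(m,k-1)}=\frac{(m-k+1)(m-k+2)}{k(k-1)}.
$$
This completes the proof.
\end{proof}

\begin{corollary}
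\label{cor:ode}
For $g\geq 1$ we have $\cK W_g=\theta(\theta-1)^2W_{g-1}$.
\end{corollary}
Indeed, for $k\geq 2$ the coefficients of $y^k$ agree by \eqref{eq:K} and
Theorem~\ref{thm:rec}. For $k\leq 1$ both coefficients are zero, because a
partition of positive genus has at least two blocks.

\section{The generating function of a fixed genus}
\label{sec:gf}

Treating $A$, $B$ and $\theta$ as commuting variables, define $\cD_g$ to be
the part of degree $2g$ in $A$ and $B$ of the series
\begin{equation}
\label{eq:D}
\exp\Big(-2L(A)+\theta\cdot\big(L(A)+L(B)-L(A+B)\big)\Big).
\end{equation}
Each $\cD_g$ is a polynomial; for example $\cD_1=-A(A+\theta B)/12$. Formulas
built in a similar way from the series $\xi$ are known for permutations,
see~\cite{Hock}.

\begin{theorem}
\label{thm:operator}
For every $g\geq 0$ we have $W_g=\cD_gW_0$.
\end{theorem}
\begin{proof}
Let $\Phi_k=\sum_nF_{n,k}(u)v^{-n-1}$. Its homogeneous component of degree
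$-k-2g$ in $u$ and $v$ is $[y^k]W_g$. Power series in $A$ and $B$ act on
${\mathbb Q}[u][[1/v]]$, and $\theta$ acts on $y^k$ as multiplication by
$k$. So it suffices to find $\phi_k$, homogeneous of degree $-k$, such that
\begin{equation}
\label{eq:Phi}
\Phi_k=\xi(A)^{k-2}\,\xi(B)^k\,\xi(A+B)^{-k}\,\phi_k.
\end{equation}
Comparing homogeneous components then gives first $\phi_k=[y^k]W_0$, and
then the theorem.

We have $\Phi_0=u/v$ and $\Phi_1=1/(v-u)-1/v$. Here $A^2$ annihilates $u/v$,
the operator $A+B$ annihilates $1/(v-u)$, and $A$ annihilates $1/v$. Since
$\xi$ is even, \eqref{eq:Phi} holds for $k\leq 1$ with $\phi_k=\Phi_k$.

Let $k\geq 2$. By Proposition~\ref{prop:delta},
$$
\Phi_k=\frac{1}{k!\,(k-1)!}\,
\delta^{k-2}\Big(\langle u\rangle_{k-1}\cdot\delta^k\frac{1}{v-u}\Big).
$$
We have $\delta=A\,\xi(A)$, and $A=-B$ on functions of $v-u$. Hence
$$
\delta^k(v-u)^{-1}=k!\,\xi(B)^k(v-u)^{-k-1}.
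$$
Next, the change of variable $w=e^t-1$ in a formal residue gives
\begin{align*}
\xi(A)^{-k}u^{k-1}&=(k-1)!\,[t^{k-1}]\,e^{ut}\xi(t)^{-k}
=(k-1)!\,\Res_{t=0}\frac{e^{(u+k/2)t}}{(e^t-1)^k}\\
&=(k-1)!\,\Res_{w=0}\frac{(1+w)^{u+k/2-1}}{w^k}=\langle u\rangle_{k-1}.
\end{align*}
On a product $f_1(u)f_2(v-u)$, the operator $A+B$ differentiates only the
first factor and $B$ differentiates only the second. Therefore
\eqref{eq:Phi} holds with
$$
\phi_k=\frac{1}{(k-1)!}\,A^{k-2}\frac{u^{k-1}}{(v-u)^{k+1}},
$$
which is homogeneous of degree $-k$.
\end{proof}

The first part of the next theorem is the generating function form of the
``genus $g$ conjecture'' of Coquereaux and Zuber~\cite[Section~4.1]{CZ}.

\begin{theorem}
\label{thm:shape}
For every $g\geq 1$ there is a homogeneous polynomial
$Q_g\in{\mathbb Z}[u,v,y]$ of degree $4g-4$ such that
$W_g=uy^2Q_g\,\Lambda^{1/2-3g}$. Equivalently,
$$
P_g(x,y)=\frac{x^{2g+2}\,y^2\,Q_g(x,1,xy)}{\Delta(x,y)^{6g-1}}.
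$$
Furthermore,
\begin{equation}
\label{eq:mod}
Q_g\equiv\frac{(6g-3)!!}{2\cdot g!}\left(\frac23\right)^g(uvy^2)^{g-1}
\pmod{\Lambda}.
\end{equation}
In particular, the exponent $6g-1$ cannot be lowered.
\end{theorem}
\begin{proof}
The series $L(A)+L(B)-L(A+B)=-AB/12+\cdots$ is divisible by $AB$. Hence each
monomial of $\cD_g$ is divisible by $A^2$ or by $\theta A$. Also, $\cD_g$
has total degree $3g$ in $\theta$, $A$ and $B$, and its part of degree $3g$
is $(-\theta AB/12)^g/g!$. Differentiating \eqref{eq:W0} we find
$$
A^2W_0=2y\,\Lambda^{-3/2},\qquad \theta AW_0=y(v-u-y)\,\Lambda^{-3/2}.
$$
Each monomial of $\cD_g$ applies at most $3g-2$ further derivations to one
of these two expressions. If $X$ is one of $\theta$, $A$, $B$, then
\begin{equation}
\label{eq:step}
X(f\Lambda^{\nu})=(\nu f\cdot X\Lambda+\Lambda\cdot Xf)\,\Lambda^{\nu-1}.
\end{equation}
By Theorem~\ref{thm:operator}, it follows that $W_g\Lambda^{3g-1/2}$ is a
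polynomial. It is homogeneous of degree $4g-1$. Its coefficients are
integers, because $W_g$ and $\sqrt\Lambda=u+v-y-2vW_0$ have integer
coefficients. It is divisible by $uy^2$, because a partition of positive
genus has at least one face and at least two blocks. This proves the first
statement.

To prove \eqref{eq:mod}, note that $A^2$ and $\theta A$ annihilate
$(u+v-y)/(2v)$, so $W_g=-\cD_g\big(\Lambda^{1/2}/(2v)\big)$. By
\eqref{eq:step}, only the part of degree $3g$ of $\cD_g$ contributes to
$W_g\Lambda^{3g-1/2}$ modulo $\Lambda$. Thus, in
${\mathbb Q}[u,v^{\pm1},y]$,
$$
uy^2Q_g\equiv-\frac{1}{2v}\cdot\frac{(-1/12)^g}{g!}\cdot
\left(\tfrac12\right)_{3g}\cdot(\theta\Lambda\cdot A\Lambda\cdot B\Lambda)^g
\pmod\Lambda.
$$
Here $(\frac12)_{3g}=(-1)^{g-1}(6g-3)!!/8^g$, and
\begin{align*}
\theta\Lambda\cdot A\Lambda\cdot B\Lambda
&=8y(y-u-v)(u-v-y)(v-u-y)\\
&=64uvy^2+8y(u+v+y)\Lambda.
\end{align*}
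Since $\Lambda$ is prime to $u$, $v$ and $y$, we obtain \eqref{eq:mod}. In
particular $Q_g(x,1,xy)$ is not zero at $(x,y)=(1/4,1)$, where $\Delta$
vanishes.
\end{proof}

Theorem~\ref{thm:shape} gives a second formula for $p_g(n,k)$, in which the
number of terms depends only on $g$. By a formula of Gessel~\cite{Gessel},
in the form stated in~\cite[Section~7]{CH2}, we have
$$
[x^ny^k]\,\Delta(x,y)^{-2m-1}
=\binom{n+2m}{m}\binom{n+m}{k}\binom{n+m}{n-k}\Big/\binom{2m}{m}
\qquad(0\leq k\leq n).
$$
Taking $m=3g-1$ yields the expression for $p_g(n,k)$ conjectured
in~\cite{CZ}. The array $\chi^{(g)}$ of that paper is the array of
coefficients of $Q_g(x,1,xy)$.

\section{A reciprocity between partitions and permutations}
\label{sec:recip}

Theorem~\ref{thm:operator}, Theorem~\ref{thm:shape} and
Corollary~\ref{cor:ode} are identities in the field
${\mathbb Q}(u,v,y)(\sqrt\Lambda)$. They remain true for any expansion of
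$\sqrt\Lambda$ and for any of its analytic branches. So far we have expanded
in powers of $1/v$. We now expand in powers of $1/y$.

\begin{theorem}
\label{thm:recip}
For $g\geq 1$, the generating function of permutations of genus $g$ is
$$
H_g(x,y)=\frac{x^{2g+1}\,y\,Q_g(x,xy,1)}{\Delta(x,y)^{6g-1}}.
$$
Hence $P_g(x,y)=H_g(1/y,1/x)$, where the square roots are related by
$\Delta(1/y,1/x)=\Delta(x,y)/(xy)$. Moreover, $Q_g(u,v,y)=Q_g(v,u,y)$.
\end{theorem}
\begin{proof}
Put $U_{-1}=0$, $U_0=-\frac12\sqrt\Lambda$, and
$U_g=uvy^2Q_g\Lambda^{1/2-3g}$ for $g\geq 1$. We have $\cK U_0=0$. Also,
$vW_0-U_0$ is linear in $y$, so it is annihilated by $\theta(\theta-1)^2$.
Thus Corollary~\ref{cor:ode} gives
\begin{equation}
\label{eq:U}
\cK U_g=\theta(\theta-1)^2U_{g-1}\qquad(g\geq 0).
\end{equation}
Use the expansion $\sqrt\Lambda=y-(u+v)-2uv/y+\cdots$ and write
$U_g=\sum_nU_{g,n}y^{-n}$. Then $U_{0,1}=uv$. For $g\geq1$ we have
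$U_{g,n}=0$ whenever $n\leq 2g$, because $Q_g$ has degree $4g-4$. Hence
$U_{g,1}=M_{g,1}$ for all $g$.

By \eqref{eq:K} with $k=2-n$, the coefficient of $y^{2-n}$ in \eqref{eq:U}
is the recurrence of Theorem~\ref{thm:Adrianov}, with $U$ in place of $M$.
For $n=2$ the terms with second index $0$ drop out of this recurrence. By
induction, $U_{g,n}=M_{g,n}$ for all $n\geq 1$. So for $g\geq 1$ we have
\begin{equation}
\label{eq:UM}
uvy^2\,Q_g(u,v,y)\,\Lambda^{1/2-3g}=\sum_{n\geq 1}M_{g,n}(u,v)\,y^{-n}.
\end{equation}
Substituting $(1,y,1/x)$ for $(u,v,y)$ gives the formula for $H_g$, and
comparing it with Theorem~\ref{thm:shape} gives the reciprocity. Finally,
the recurrence and the initial values of $M_{g,n}$ are symmetric in $u$ and
$v$, so the same holds for $Q_g$.
\end{proof}

For $g=1$ the polynomial $Q_1$ is the constant $1$, so $P_1=xy\cdot H_1$.
This is the coincidence between partitions and permutations of genus one
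that was conjectured in~\cite{Yip} and proved in~\cite{CH1}. The sums
$\sum_gM_{g,n}$ are the moments of complex Wishart matrices~\cite{HT}, and
Theorem~\ref{thm:recip} is akin to the reciprocity between their positive
and negative moments studied in~\cite{CMOS}.

\section{Partitions with any number of blocks}
\label{sec:bell}

Setting $y=1$ in Theorem~\ref{thm:shape} gives
$$
P_g(x,1)=\frac{x^{2g+2}\,Q_g(x,1,x)}{(1-4x)^{3g-1/2}}.
$$

\begin{corollary}
For fixed $g\geq 1$ and $n\to\infty$, the number of genus $g$ partitions of
$n$ elements is asymptotic to
$$
\frac{4^n\,n^{3g-3/2}}{192^g\,g!\,\sqrt\pi}.
$$
The proportion of partitions among the genus $g$ permutations of $n$
elements tends to $4^{-g}$.
\end{corollary}
\begin{proof}
Let $C_g$ be the constant factor in \eqref{eq:mod}. At $x=1/4$ the
polynomial $\Lambda$ vanishes both at $(x,1,x)$ and at $(x,x,1)$. So at
$x=1/4$ the numerators of $P_g(x,1)$ and $H_g(x,1)$ take the values
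$C_g4^{1-5g}$ and $C_g4^{1-4g}$, respectively. The coefficient of $x^n$ in
$(1-4x)^{1/2-3g}$ is asymptotic to $4^nn^{3g-3/2}/\Gamma(3g-\frac12)$, and
$\Gamma(3g-\frac12)=2^{1-3g}(6g-3)!!\sqrt\pi$. Both statements follow.
\end{proof}

The degree of the numerator was conjectured in~\cite[Section~3.1]{CZ}.

\begin{theorem}
\label{thm:bell}
For $g\geq 1$ the polynomial $Q_g(x,1,x)$ has degree exactly $3g-3$. Its
leading coefficient is the positive number
$$
-\frac{(4g)!}{2\cdot(2g)!}\,[t^{2g}]\sqrt{t\cot t}.
$$
Moreover, $Q_g(1,0,y)$ is divisible by $(y-1)^{2g-2}$.
\end{theorem}
\begin{proof}
Since $Q_g(x,1,x)=x^{4g-4}Q_g(1,1/x,1)$, we need the lowest term of
$Q_g(1,v,1)$. Introduce coordinates $(u,\rho,\eta)$ by
$$
v=-\varepsilon^2\rho,\qquad y=u+\varepsilon\eta,
$$
where $\varepsilon$ is a small parameter. We work with Laurent series in
$\varepsilon$ whose coefficients are analytic near $(u,\rho,\eta)=(1,1,0)$.
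Choose the branch
$\sqrt\Lambda=\varepsilon\sqrt{\eta^2+4u\rho}+O(\varepsilon^2)$. Then
$$
W_0=\varepsilon^{-1}\omega+O(1),\qquad\text{where}\quad
\omega=\frac{\eta+\sqrt{\eta^2+4u\rho}}{2\rho},
$$
and our derivations become
$$
A=-\varepsilon^{-1}\partial_\eta+\partial_u,\qquad
B=-\varepsilon^{-2}\partial_\rho,\qquad
\theta=(\varepsilon^{-1}u+\eta)\,\partial_\eta.
$$
Accordingly, give weight $1$ to $A$ and $\theta$, and weight $2$ to $B$. In
the exponent of \eqref{eq:D}, the monomials of degree $2j$ in $A$ and $B$
are $A^{2j}$ and $\theta A^iB^{2j-i}$ with $1\leq i\leq 2j-1$. Their weight
is at most $4j$, with equality only for $\theta AB^{2j-1}$. The terms
attaining equality add up to $-\theta A\,L'(B)$. Hence all monomials of
$\cD_g$ have weight at most $4g$, and the part of weight $4g$ is
$$
\sum_{j=1}^g\frac{l_j}{j!}\,(-\theta A)^jB^{2g-j},\qquad\text{where}\quad
l_j=[t^{2g-j}]\,L'(t)^j.
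$$
By Theorem~\ref{thm:operator}, at $u=1$ we have
\begin{equation}
\label{eq:lead}
W_g=\varepsilon^{-4g-1}\sum_{j=1}^g\frac{l_j}{j!}\,
\partial_\eta^{2j}(-\partial_\rho)^{2g-j}\,\omega+O(\varepsilon^{-4g}).
\end{equation}
Multiplying by $\Lambda^{3g-1/2}$, we see that the polynomial
$Q_g(1,-\varepsilon^2\rho,1+\varepsilon\eta)$ is divisible by
$\varepsilon^{2g-2}$. Putting $\rho=0$ proves the last statement.

Now let $u=1$ and $\eta=0$. The part of $\omega$ that is even in $\eta$ is
$\rho^{-1/2}\sqrt{1+\eta^2/(4\rho)}$, so
$$
\frac{1}{j!}\,\partial_\eta^{2j}\omega\Big|_{\eta=0}
=\binom{1/2}{j}\frac{(2j)!}{4^jj!}\,\rho^{-j-1/2}
=\binom{1/2}{j}(-\partial_\rho)^j\rho^{-1/2}.
$$
Thus the sum in \eqref{eq:lead} equals
$\gamma_g\,\partial_\rho^{2g}\rho^{-1/2}$, where
$$
\gamma_g=\sum_{j=1}^g\binom{1/2}{j}l_j=[t^{2g}]\sqrt{1+tL'(t)}
=[t^{2g}]\sqrt{\tfrac t2\coth\tfrac t2}.
$$
At $\rho=1$ we have $\partial_\rho^{2g}\rho^{-1/2}=(4g)!/(2^{4g}(2g)!)$ and
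$\sqrt\Lambda=2\varepsilon+O(\varepsilon^2)$. Therefore
$$
Q_g(1,-\varepsilon^2,1)=2^{2g-1}\frac{(4g)!}{(2g)!}\,\gamma_g\,
\varepsilon^{2g-2}+O(\varepsilon^{2g-1}).
$$
So $Q_g(1,v,1)$ is divisible by $v^{g-1}$. Since
$(-4)^g\gamma_g=[t^{2g}]\sqrt{t\cot t}$, the coefficient of $v^{g-1}$ is the
stated number.

It remains to see that this number is positive. Write $t\cot t=1-c(t)$. All
the coefficients of $t^2,t^4,\ldots$ in $c(t)$ are positive, and all the
nonconstant coefficients of $\sqrt{1-c}$, as a series in $c$, are negative.
Hence $[t^{2g}]\sqrt{t\cot t}<0$.
\end{proof}

For $g=1,2,3$ the leading coefficients are $1$, $21$ and $1738$.

\section{Special cases}
\label{sec:special}

We close by confirming some further predictions
of~\cite[Section~4.1]{CZ}. The symmetry of the columns of $\chi^{(g)}$ is
the identity $Q_g(u,v,y)=Q_g(v,u,y)$ of Theorem~\ref{thm:recip}. The
vanishing of its last $g-1$ row sums is part of Theorem~\ref{thm:bell}. In
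this section we write $a=u+v$ and $d=v-u$.

\subsection{Partitions with few blocks}

Put $W_g=u\sum_kw_{g,k}y^k$ and $w_{-1,k}=0$. For $k\geq 2$,
Theorem~\ref{thm:rec} says that
\begin{equation}
\label{eq:w}
kd^2w_{g,k}=(2k-3)\,a\,w_{g,k-1}-(k-3)\,w_{g,k-2}+k(k-1)^2w_{g-1,k}.
\end{equation}
Starting from $w_{0,2}=d^{-3}$, induction on $g$ gives
$$
w_{g,2}=d^{-2g-3},\qquad w_{g,3}=\frac{4^{g+1}-1}{3}\,a\,d^{-2g-5}.
$$
The first equation is the formula $p_g(n,2)=\binom{n}{2g+2}$ proved
in~\cite{CZ}. The second gives the formula conjectured there,
$$
p_g(n,3)=\frac{4^{g+1}-1}{3}\cdot\frac{n-g-1}{g+2}\binom{n}{2g+3}.
$$
Multiplying by $\Lambda^{3g-1/2}$, we also obtain the first two columns of
$\chi^{(g)}$:
$$
Q_g=d^{4g-4}+\left(\frac{4^{g+1}-1}{3}-6g+1\right)a\,d^{4g-6}\,y+O(y^2).
$$

\subsection{The terms of highest degree}

The coefficient of $x^{4g-4}$ in $Q_g(x,1,xy)$ is $Q_g(1,0,y)$. By a theorem
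of Zagier~\cite{Zagier} (see also~\cite{Stanley}), the number of $n$-cycles
with $n-2g$ faces is $2|s(n+1,n-2g)|/(n(n+1))$. Taking $u=1$ and the
coefficient of $v$ in \eqref{eq:UM}, we get
$$
Q_g(1,0,y)=(1-y)^{6g-1}y^{-2g-3}\sum_{j\geq 0}
\frac{2\,s(2g+j+2,j+1)}{(2g+j+1)(2g+j+2)}\,y^{-j}.
$$
By Theorem~\ref{thm:bell}, dividing this by $(1-y)^{2g-2}$ leaves a
polynomial. The terms with $j>2g-2$ contribute only negative powers of $y$
to the quotient. Writing $[\,\cdot\,]_+$ for the polynomial part, we arrive
at the formula conjectured for the last row of $\chi^{(g)}$:
$$
Q_g(1,0,y)=(1-y)^{2g-2}\left[\frac{(1-y)^{4g+1}}{y^{2g+3}}\sum_{j=0}^{2g-2}
\frac{2\,s(2g+j+2,j+1)}{(2g+j+1)(2g+j+2)}\,y^{-j}\right]_+.
$$

\subsection{Genus $2$ and genus $3$}

The low powers of $y$ in $Q_g$ can be computed from \eqref{eq:w}, and the
high powers from \eqref{eq:UM} and Theorem~\ref{thm:Adrianov}. For $g=2$ we
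find
$$
Q_2=d^4+10ad^2y+(9uv-15d^2)y^2-4ay^3+8y^4,
$$
which is the result of~\cite{CH2}. For $g=3$, equation \eqref{eq:w} gives
\begin{gather*}
w_{3,2}=\frac{1}{d^9},\qquad w_{3,3}=\frac{85a}{d^{11}},\qquad
w_{3,4}=\frac{1760a^2-205d^2}{d^{13}},\\
w_{3,5}=\frac{20020a^3-5445ad^2}{d^{15}},\qquad
w_{3,6}=\frac{645645a^4-290290a^2d^2+12485d^4}{4d^{17}}.
\end{gather*}
By Theorem~\ref{thm:Adrianov}, the values of $M_{3,n}/(uv)$ for
$n=7,8,9,10$ are
$$
180,\qquad 3044a,\qquad 26060d^2+115720uv,\qquad a(152900d^2+812240uv).
$$
After multiplication by $\Lambda^{17/2}$, the first list determines the
coefficients of $y^0,\ldots,y^4$ in $Q_3$, and the second determines those
of $y^5,\ldots,y^8$. This proves the following.

\begin{theorem}
The generating function of genus $3$ partitions is
$$
P_3(x,y)=\frac{x^8y^2\,Q_3(x,1,xy)}{\Delta(x,y)^{17}},
$$
where
\begin{align*}
Q_3={}&d^8+68ad^6y+d^4(246d^2+1770uv)y^2+ad^2(1540uv-980d^2)y^3\\
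&+(245d^4-4550d^2uv+450u^2v^2)y^4+a(1464d^2-360uv)y^5\\
&+(528uv-1208d^2)y^6-16ay^7+180y^8.
\end{align*}
\end{theorem}

The coefficients of $Q_3(x,1,xy)$ agree with the array $\chi^{(3)}$ that
Coquereaux and Zuber fitted to their data, so their genus $3$ conjecture
holds as well.

\end{document}
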